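\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bop}{\mathscr{B}}
\newcommand{\Gop}{\mathscr{G}}
\newcommand{\Gcl}{\overline{\mathscr{G}}}
\newcommand{\Wop}{\mathscr{W}}
\newcommand{\fac}{\operatorname{fac}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Continuum many complemented subspaces of the $p^{\text{th}}$ James
space, with an application to operator ideals}
\author{Claude}
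\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Four isomorphism types of infinite-dimensional complemented subspaces of the
quasi-reflexive James space~$J_p$ are on record. We prove that there are
continuum many, for each $p\in(1,\infty)$, and that they cannot be classified
by the orbits of a Polish group action. The new subspaces are reflexive and
have unconditional bases. As an application, we embed the non-empty closed
subsets of an interval, ordered by inclusion, in the family of closed ideals of
operators on~$J_p$ that are generated by a single projection.\\[2mm]
2020 \emph{Mathematics Subject Classification:} Primary 46B03, 46B45, 47L20;
Secondary 46B07, 46B09, 46H10.\\[2mm]
\emph{Key words and phrases:} James space, complemented subspace,
stopping-time space, Rosenthal's inequality, closed operator ideal.
\end{abstract}

\section{Introduction}
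Our purpose is to show that the $p^{\text{th}}$ James space has as many
non-isomorphic complemented subspaces as a separable Banach space can have, and
to draw the consequences for its closed operator ideals. We first fix the
notation.

The scalar field $\K$ is $\mathbb{R}$ or~$\mathbb{C}$, and $\mathfrak{c}$ is
the cardinality of the continuum. Let $p\in(1,\infty)$. The
\emph{$p$-variation} of a finite or infinite scalar sequence
$x=(x(1),x(2),\ldots)$ is
\[ \nu_p(x)=\sup\biggl\{\Bigl(\sum_{i=1}^h|x(n_i)-x(n_{i+1})|^p\Bigr)^{1/p}:
h\ge0,\ n_1<\cdots<n_{h+1}\biggr\}, \]
and the \emph{$p^{\text{th}}$ James space} is
$J_p=\{x\in c_0:\nu_p(x)<\infty\}$, normed by~$\nu_p$. It has codimension one
in its bidual; $J_2$ is James' original example~\cite{james}. Let $J_p^{(n)}$
be the span of the first $n$ unit vectors in~$J_p$, and consider the
$\ell_p$-sums
\[ G_p=\Bigl(\bigoplus_{n\in\N}\ell_\infty^n\Bigr)_p\qquad\text{and}\qquad
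J_p^{(\infty)}=\Bigl(\bigoplus_{n\in\N}J_p^{(n)}\Bigr)_p. \]
We write $X\preceq Y$ if the Banach space $X$ is isomorphic to a complemented
subspace of~$Y$.

It is known that
\begin{equation}\label{four}
\ell_p\preceq G_p\preceq J_p^{(\infty)}\preceq J_p.
\end{equation}
The last relation is due to Edelstein and Mityagin~\cite{em}; see also
\cite[Lemma~3.2]{bjl}. For $p=2$, Casazza, Lin and Lohman~\cite{cll} derived
the middle one from the theorem of Giesy and James~\cite{gj} that $c_0$ is
finitely representable in~$J_2$, and Casazza~\cite{cas} showed that $J_2$ is
primary. Bird, Jameson and Laustsen~\cite{bjl} extended the Giesy--James
theorem to every~$p$. They also proved that the four spaces in~\eqref{four} are
pairwise non-isomorphic, the main point being that $J_p^{(\infty)}$ lacks local
unconditional structure. As far as we know, no fifth infinite-dimensional
complemented subspace has been identified for any~$p$. Our main result, which
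occupies Section~\ref{sec2}, determines their number.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$. With each non-empty closed subset $\Theta$ of the
interval $[1,2]$ one can associate a reflexive Banach space $Y_\Theta$ with an
unconditional basis in such a way that
$G_p\preceq Y_\Theta\preceq J_p^{(\infty)}$, $Y_\Theta\cong\ell_p(Y_\Theta)$ and
\[ Y_\Theta\preceq Y_{\Theta'}\quad\Longleftrightarrow\quad
\Theta\subseteq\Theta'. \]
In particular, the complemented subspaces of $J_p$ fall into exactly
$\mathfrak{c}$ isomorphism classes.
\end{theorem}

The proof is quantitative, and this allows us to show that the isomorphism
classes cannot be listed in any reasonable way. Let
$\Xi=\prod_{n\in\N}\{0,1,\ldots,n-1\}$, with the product topology.

\begin{theorem}\label{complexity}
Let $p\in(1,\infty)$. There is a bounded family $(P_\xi)_{\xi\in\Xi}$ of
projections on~$J_p$, continuous in the strong operator topology, such that
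\[ P_\xi(J_p)\cong P_\eta(J_p)\quad\Longleftrightarrow\quad
\sup_{n\in\N}|\xi(n)-\eta(n)|<\infty. \]
\end{theorem}

Rosendal~\cite{rosendal} proved that every $K_\sigma$ equivalence relation is
Borel reducible to the relation on the right. By a theorem of Kechris and
Louveau~\cite{kl}, it follows that isomorphism of complemented subspaces
of~$J_p$ is not Borel reducible to the orbit relation of any Polish group
action. Ferenczi and Galego~\cite{fg} used the same relation in their study of
(uncomplemented) subspaces of~$\ell_p$.

We turn to the application. Let $\Bop(X)$ be the algebra of bounded operators
on~$X$, and let $\mathscr{K}(X)$ and $\Wop(X)$ be the ideals of compact and
weakly compact operators. If $Y\cong Y\oplus Y$, the operators on~$X$ that
factor through~$Y$ form an ideal $\Gop_Y(X)$, with closure~$\Gcl_Y(X)$. If
moreover $Y\preceq X$, this ideal is generated by any projection whose range is
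isomorphic to~$Y$. Loy and Willis~\cite{lw} asked for the lattice of closed
ideals of~$\Bop(J_2)$. Their work and that in~\cite{em,lau,bjl} produced the
chain
\[ \{0\}\subsetneq\mathscr{K}(J_p)\subsetneq\Gcl_{\ell_p}(J_p)\subsetneq
\Gcl_{G_p}(J_p)\subsetneq\Wop(J_p)\subsetneq\Bop(J_p), \]
whose last four members correspond to the spaces in~\eqref{four}. Large
families of closed ideals have since been found on $L_p$ and
$\ell_p\oplus\ell_q$ by methods that do not produce new complemented
subspaces~\cite{js,fsz}. On~$J_p$, projections alone suffice.

\begin{theorem}\label{ideals}
Let $p\in(1,\infty)$. For non-empty closed sets $\Theta,\Theta'\subseteq[1,2]$,
we have
\[ \Gcl_{G_p}(J_p)\subsetneq\Gcl_{Y_\Theta}(J_p)\subsetneq\Wop(J_p), \]
and $\Gcl_{Y_\Theta}(J_p)\subseteq\Gcl_{Y_{\Theta'}}(J_p)$ if and only if
$\Theta\subseteq\Theta'$.

Exactly $\mathfrak{c}$ closed ideals of $\Bop(J_p)$ are generated by one
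projection, and exactly $2^{\mathfrak{c}}$ are generated by a set of
projections.
\end{theorem}

Theorems~\ref{complexity} and~\ref{ideals} are proved in Section~\ref{sec3}.

\section{Proof of Theorem~\ref{main}}\label{sec2}

From now on $p\in(1,\infty)$ is fixed, and $q$ is its conjugate exponent.
For a finite-dimensional space~$F$ and a Banach space~$Y$, let
\[ \fac(F,Y)=\inf\bigl\{\|A\|\,\|B\|: A\colon F\to Y,\ B\colon Y\to F,\
BA=I_F\bigr\}. \]

Our building blocks are sums of three weighted $\ell_p(\ell_\infty)$-spaces.
They are modelled on Rosenthal's spans of independent random
variables~\cite{rosenthal}, whose tensor powers Schechtman~\cite{sch} used to
obtain infinitely many complemented subspaces of~$L_p$. The invariant that will
distinguish them is the relative rate of decay of two of the weights.

\begin{definition}
Let $\theta\in[1,2]$ and $k\in\N$. Put $N=4^k$ and
\[ \Delta=\Delta_k=\{(i,j,t)\in\N^3: i,j\le N,\ t\le k\}. \]
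For $m\in\{0,1,2\}$, an \emph{$m$-cell} is a subset of~$\Delta$ obtained by
fixing the first $m$ coordinates. Thus the $m$-cells form a partition
$\mathscr{D}_m$ of~$\Delta$ into $N^m$ sets. The weights
\[ w_0(t)=1,\qquad w_1(t)=2^{-t},\qquad w_2(t)=2^{-(1+\theta)t} \]
are also regarded as functions on~$\Delta$. We define $E_{\theta,k}$ to be
$\K^\Delta$ with the norm
\[ \|a\|=\min_{a=a_0+a_1+a_2}\Bigl(\sum_{m=0}^2|a_m|_m^p\Bigr)^{1/p},
\qquad\text{where}\qquad
|a|_m^p=\sum_{D\in\mathscr{D}_m}\max_{e\in D}w_m(e)|a(e)|^p. \]
\end{definition}

The unit vectors form a $1$-unconditional basis of $E_{\theta,k}$, and the dual
norm is given by
\begin{equation}\label{dual}
\|b\|_*^q=\sum_{m=0}^2\ \sum_{D\in\mathscr{D}_m}
\Bigl(\sum_{e\in D}w_m(e)^{-1/p}|b(e)|\Bigr)^q.
\end{equation}
Comparing the weights, we see that the formal identity satisfies
\begin{equation}\label{close}
\|I\colon E_{\theta,k}\to E_{\theta',k}\|\le 2^{k|\theta-\theta'|}.
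\end{equation}
For an $m$-cell $D$ and $t\le k$, let $D_t$ be the set of the $N^{2-m}$ points
of~$D$ with last coordinate~$t$, and define the test vectors
\[ a_D=w_m^{-1/p}\one_D\qquad\text{and}\qquad
b_{D,t}=N^{m-2}w_m^{1/p}\one_{D_t}. \]
Then
\begin{equation}\label{test}
\|a_D\|\le1\qquad\text{and}\qquad\|b_{D,t}\|_*\le3.
\end{equation}
Indeed, $|a_D|_m=1$. The $l$-cells contribute $(w_m(t)/w_l(t))^{q/p}$ to
$\|b_{D,t}\|_*^q$ if $l\le m$, and $(N^{m-l}w_m(t)/w_l(t))^{q/p}$ if $l>m$;
both numbers are at most~$1$.

The theorem rests on the following two propositions.

\begin{proposition}\label{embed}
There is a constant $C_p$ such that, for all $\theta\in[1,2]$ and $k\in\N$, we
have $\fac(E_{\theta,k},J_p^{(n)})<C_p$ for all sufficiently large~$n$.
\end{proposition}

\begin{proposition}\label{rigid}
For each $K>1$ there is a constant $C(p,K)$ with the following property. If
$\theta,\theta_1,\theta_2,\ldots\in[1,2]$ and $k,k_1,k_2,\ldots\in\N$ satisfy
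\[ \fac\Bigl(E_{\theta,k},\Bigl(\bigoplus_{n\in\N}E_{\theta_n,k_n}\Bigr)_p
\Bigr)<K, \]
then $k\cdot\inf_n|\theta-\theta_n|\le C(p,K)$.
\end{proposition}

Let us deduce the theorem before proving them.

\begin{proof}[Proof of Theorem~\ref{main}]
Given $\Theta$, choose for each $k\in\N$ a finite set $\Theta_k\subseteq\Theta$
such that every point of~$\Theta$ is within $1/k$ of~$\Theta_k$, and let
\[ Y_\Theta=\Bigl(\bigoplus_{k\in\N,\ \theta\in\Theta_k}
\ell_p(E_{\theta,k})\Bigr)_p. \]
This is an $\ell_p$-sum of countably many spaces $E_{\theta,k}$, each repeated
infinitely often. It is therefore reflexive, has a $1$-unconditional basis and
is isometric to $\ell_p(Y_\Theta)$. By Proposition~\ref{embed}, the identities
on its finite-dimensional summands factor uniformly through distinct
spaces~$J_p^{(n)}$, so $Y_\Theta\preceq J_p^{(\infty)}$. The map
$\ell_\infty^k\to E_{\theta,k}$ which sends $c$ to the function
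$(i,j,t)\mapsto c(t)$ is contractive. By~\eqref{test}, the functionals
$b_{\Delta,1},\ldots,b_{\Delta,k}$ give it a left inverse of norm at most~$3$.
Hence $G_p\preceq Y_\Theta$.

If $\Theta\subseteq\Theta'$, then each point of $\Theta_k$ is within $1/k$
of~$\Theta'_k$, so $Y_\Theta\preceq Y_{\Theta'}$ by~\eqref{close}. Conversely,
suppose that $Y_\Theta\preceq Y_{\Theta'}$, and let $\theta\in\Theta$.
By~\eqref{close}, $\fac(E_{\theta,k},Y_\Theta)\le4$ for every~$k$, so
$\sup_k\fac(E_{\theta,k},Y_{\Theta'})<\infty$. Proposition~\ref{rigid} shows
that $k\operatorname{dist}(\theta,\Theta')$ is bounded in~$k$, whence
$\theta\in\Theta'$.

Thus $J_p$ has at least $\mathfrak{c}$ non-isomorphic complemented subspaces,
by~\eqref{four}. It has no more because it is separable.
\end{proof}

\begin{remark}
Like every $\ell_p$-sum of a sequence of finite-dimensional spaces, $Y_\Theta$
embeds in~$G_p$, and the definition of the norm shows that it is also a
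quotient of~$G_p$. Since $G_p\preceq Y_{\Theta'}$, each of our spaces is
isomorphic to a subspace and to a quotient of each of the others. This is why
the proof of Proposition~\ref{rigid} has to use both factors of a factorization
together.
\end{remark}

The remainder of the section is divided into four steps. Steps~1 and~2 prove
Proposition~\ref{embed}, by factoring $E_{\theta,k}$ through a space of
adapted processes and the latter through~$J_p$. Steps~3 and~4 prove
Proposition~\ref{rigid}.

\bigskip\noindent\textsl{Step 1: A branching form of the Giesy--James theorem.}
Let $\mathscr{S}_p$ be the smallest class of finite-dimensional spaces which
contains $\{0\}$ and is closed under isometry and the operations
\[ (F_1,F_2)\mapsto F_1\oplus_pF_2\qquad\text{and}\qquad
F\mapsto\K\oplus_\infty F. \]
Its members are finite-dimensional versions of the $p$-convexification of
Rosenthal's stopping-time space, for which see~\cite{bo}. For $p=2$, that space
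was found inside the space of functions of bounded quadratic variation
in~\cite{aak}. The idea of superimposing a small fast oscillation on a slow
ramp, used below, comes from \cite{gj,bjl}.

We call finite scalar sequences \emph{words}. The concatenation of words is
written $x_1x_2\cdots x_r$, and $x^{[M]}$ denotes $M$ consecutive copies
of~$x$. Clearly
\begin{equation}\label{super}
\nu_p(x_1)^p+\cdots+\nu_p(x_r)^p\le\nu_p(x_1\cdots x_r)^p.
\end{equation}

\begin{lemma}\label{words}
Let $F\in\mathscr{S}_p$ and $\lambda>1$. There are $n\in\N$ and linear maps
$U\colon F\to\K^n$ and $R\colon\K^n\to F$ such that $RU=I_F$,
\[ \|Rx\|\le\nu_p(x)\quad\text{and}\quad
\nu_p\bigl((Uf)^{[M]}\bigr)\le\lambda M^{1/p}\|f\|\qquad
(x\in\K^n,\ f\in F,\ M\in\N). \]
Consequently $\fac(F,J_p^{(n')})\le\lambda$ for every $n'\ge n$.
\end{lemma}

\begin{proof}
Any such $R$ annihilates the constant words. For the last assertion, subtract
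from each entry of $Uf$ its final entry and append zeros. This gives an element
of $J_p^{(n')}$ of norm $\nu_p(Uf)$, and $f$ is recovered by applying $R$ to its
first $n$ coordinates.

The main assertion is trivial for $F=\{0\}$, so we must check that it is
preserved by the two operations. Fix $\mu\in(1,\lambda)$. Let $U_i,R_i$ be maps
for~$F_i$ with constant~$\mu$, and choose $\kappa$ with
$\|U_if\|_\infty\le\kappa\|f\|$ for $f\in F_i$. Let $s$ be a large integer.

For $F=F_1\oplus_pF_2$, define
\begin{align*}
U(f_1,f_2)&=s^{-1/p}(U_1f_1)^{[s]}(U_2f_2)^{[s]},\\
R(x_1\cdots x_sy_1\cdots y_s)&=s^{-1/q}\Bigl(\sum_{r=1}^sR_1x_r,\
\sum_{r=1}^sR_2y_r\Bigr).
\end{align*}
Then $RU=I_F$, and the bound on~$R$ follows from H\"older's inequality
and~\eqref{super}. Suppose that $\|(f_1,f_2)\|\le1$. The word
$U(f_1,f_2)^{[M]}$ consists of $2M$ pieces of the form
$s^{-1/p}(U_if_i)^{[s]}$, and fewer than $2M$ increments in a variation sum
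join different pieces. Hence
\[ \nu_p\bigl(U(f_1,f_2)^{[M]}\bigr)^p\le M\bigl(\mu^p+2(2\kappa)^p/s\bigr), \]
which is at most $M\lambda^p$ if $s$ is large.

For $F=\K\oplus_\infty F_1$, let $U(a,f)=u_0u_1\cdots u_{2s}$, where
\[ u_r=2^{-1/p}\,\frac{\min\{r,2s-r\}}{s}\,a\one+(2s)^{-1/p}U_1f \]
and $\one$ is the constant word of the same length as $U_1f$. For words
$x_0,\ldots,x_{2s}$ of this length, let
\[ R(x_0\cdots x_{2s})=\Bigl(2^{-1/q}\bigl(2x_s(1)-x_0(1)-x_{2s}(1)\bigr),\
(2s)^{-1/q}\sum_{r=1}^{2s}R_1x_r\Bigr). \]
Then $RU=I_F$ because $R_1\one=0$, and both components of~$R$ are bounded
by~$\nu_p$ as before.

Now let $|a|\le1$ and $\|f\|\le1$. The word $U(a,f)^{[M]}$ consists of
$L=(2s+1)M$ pieces~$u_r$. It is the sum of the staircase $y=U(a,0)^{[M]}$ and
the oscillation $z=(2s)^{-1/p}(U_1f)^{[L]}$. Consider indices
$n_1<\cdots<n_{h+1}$. Put $y_i=|y(n_i)-y(n_{i+1})|$ and
$z_i=|z(n_i)-z(n_{i+1})|$, and let $r_i$ be the number of boundaries between
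pieces that separate $n_i$ from~$n_{i+1}$. Then
\[ \sum_ir_i\le L,\qquad
y_i^p\le\frac12\min\Bigl\{1,\frac{r_i}{s}\Bigr\}^p\le\frac{r_i}{2s},\qquad
z_i^p\le\frac{(2\kappa)^p}{2s}. \]
Call $i$ \emph{long} if $r_i\ge\sqrt s$, and \emph{short} otherwise. There are
at most $L/\sqrt s$ long indices, and hence at most $2L/\sqrt s$ maximal runs
of consecutive short indices. A run for which the sum of the $r_i$ is~$r$
involves only $r+1$ consecutive pieces, so the sum of the $z_i^p$ over it is at
most $\mu^p(r+1)/(2s)$. It follows that
\begin{align*}
\sum_{\text{long}}y_i^p+\sum_{\text{short}}z_i^p&\le
\frac{L}{2s}\,\mu^p\bigl(1+2s^{-1/2}\bigr),\\
\sum_{\text{short}}y_i^p+\sum_{\text{long}}z_i^p&\le
\frac{L}{2s}\bigl(s^{-(p-1)/2}+(2\kappa)^ps^{-1/2}\bigr).
\end{align*}
By Minkowski's inequality, $\nu_p(y+z)$ is at most the sum of the
$p^{\text{th}}$ roots of the right-hand sides. Since $L/(2s)=M(1+1/(2s))$, a
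sufficiently large~$s$ makes this at most $\lambda M^{1/p}$ for all~$M$.
\end{proof}

\medskip\noindent\textsl{Step 2: Proof of Proposition~\ref{embed}.}
By Lemma~\ref{words}, it is enough to find $S\in\mathscr{S}_p$ such that
$\fac(E_{\theta,k},S)$ is bounded in terms of~$p$ alone.

Let $\zeta_i$ and $\zeta_{ij}$ $(1\le i,j\le N)$ be independent random
variables, uniformly distributed on $[0,1]$. For $t\le k$, let $\mathscr{F}_t$
be the finite algebra generated by all the events $\{\zeta_i\le2^{-s}\}$ and
$\{\zeta_{ij}\le2^{-\theta s}\}$ with $s\in\{1,\ldots,t\}$, and let $\E_t$ be
the associated conditional expectation. Null sets are ignored. Put
\[ \Omega_{it}=\{\zeta_i\le2^{-t}\}\qquad\text{and}\qquad
\Omega_{ijt}=\Omega_{it}\cap\{\zeta_{ij}\le2^{-\theta t}\}. \]
As processes in~$t$, both $\one_{\Omega_{it}}/w_1(t)$ and
$\one_{\Omega_{ijt}}/w_2(t)$ are martingales with mean~$1$.

Let $S$ be the space of families $f=(f_{ijt})_{(i,j,t)\in\Delta}$ of random
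variables such that $f_{ijt}$ is $\mathscr{F}_t$-measurable. Its norm is
defined by the backward recursion
\[ F_{k+1}=0,\qquad
F_t=\max\Bigl\{\max_{i,j}|f_{ijt}|,\ (\E_tF_{t+1}^p)^{1/p}\Bigr\},\qquad
\|f\|=(\E F_1^p)^{1/p}. \]
The value of $F_t$ on an atom of~$\mathscr{F}_t$ is a norm on the restrictions
of $(f_{ijs})_{s\ge t}$ to that atom. The resulting space is isometric to the
$\ell_\infty$-sum of $\ell_\infty^{N^2}$ and an $\ell_p$-sum of the
corresponding spaces at time~$t+1$. Hence $S\in\mathscr{S}_p$, by backward
induction.

Define $U\colon E_{\theta,k}\to S$ and $R\colon S\to E_{\theta,k}$ by
\[ (Ua)_{ijt}=a(i,j,t)\one_{\Omega_{ijt}}\qquad\text{and}\qquad
(Rf)(i,j,t)=\E(f_{ijt}\mid\Omega_{ijt}), \]
so that $RU$ is the identity. Given $a$, let $c_i$ be the maximum of $w_1|a|^p$
on the $1$-cell determined by~$i$, and $c_{ij}$ the maximum of $w_2|a|^p$ on
the $2$-cell determined by~$(i,j)$. Each of the three martingales
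\[ |a|_0^p,\qquad \sum_ic_i\frac{\one_{\Omega_{it}}}{w_1(t)},\qquad
\sum_{i,j}c_{ij}\frac{\one_{\Omega_{ijt}}}{w_2(t)} \]
dominates $\max_{i,j}|(Ua)_{ijt}|^p$. By backward induction, each therefore
dominates the process $F_t^p$ associated with~$Ua$. Taking means gives
$\|Ua\|\le|a|_m$ for $m=0,1,2$, so $\|U\|\le3$.

To estimate $R$, we adapt the usual proof of Rosenthal's inequality for
non-negative random variables. For $b\colon\Delta\to[0,\infty)$, let
$V_{k+1}(b)=0$ and
\[ d_t(b)=\sum_{i,j}b(i,j,t)\frac{\one_{\Omega_{ijt}}}{w_2(t)},\qquad
V_t(b)=d_t(b)+\bigl(\E_tV_{t+1}(b)^q\bigr)^{1/q}, \]
and put $V(b)=(\E V_1(b)^q)^{1/q}$. The conditional H\"older inequality and
backward induction give
$\E_t\sum_{s\ge t}d_s(b)\max_{i,j}|f_{ijs}|\le F_tV_t(b)$. Hence
$\sum_{e\in\Delta}b(e)|(Rf)(e)|\le\|f\|\,V(b)$, and it remains to prove that
\begin{equation}\label{goal}
V(b)\le C\|b\|_*
\end{equation}
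for a constant $C$ depending only on~$p$.

We use three properties of~$V_t$. Firstly, it is monotone, positively
homogeneous and subadditive in~$b$. Secondly, $\E V_t(b)^q\le V(b)^q$, because
$V_t(b)^q\ge\E_tV_{t+1}(b)^q$. Thirdly, $V_t(b)$ is a function of those
variables $\zeta_i$ and $\zeta_{ij}$ for which $b(i,j,\cdot\,)\ne0$. This holds
because, by independence, $\E_t$ maps functions of a subfamily of the variables
to functions of the same subfamily.

Since $v^q-(v-d)^q\le qdv^{q-1}$ for $0\le d\le v$, we have
\begin{equation}\label{telescope}
V(b)^q=\sum_{t=1}^k\E\bigl(V_t(b)^q-\E_tV_{t+1}(b)^q\bigr)
\le q\sum_{i,j,t}b(i,j,t)\,\E\bigl(V_t(b)^{q-1}\mid\Omega_{ijt}\bigr).
\end{equation}
Let $b_i$ and $b_{ij}$ be the restrictions of~$b$ to the cells determined by
$i$ and $(i,j)$, extended by zero. Then
\[ V_t(b)\le V_t(b-b_i)+V_t(b_i-b_{ij})+V_t(b_{ij}). \]
The first term involves neither $\zeta_i$ nor~$\zeta_{ij}$, and the second does
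not involve~$\zeta_{ij}$. As $(q-1)/q=1/p$, Jensen's inequality gives
\begin{align*}
\E\bigl(V_t(b-b_i)^{q-1}\mid\Omega_{ijt}\bigr)&=\E V_t(b-b_i)^{q-1}
\le V(b-b_i)^{q-1},\\
\E\bigl(V_t(b_i-b_{ij})^{q-1}\mid\Omega_{ijt}\bigr)&=
\E\bigl(V_t(b_i-b_{ij})^{q-1}\mid\Omega_{it}\bigr)
\le w_1(t)^{-1/p}V(b_i)^{q-1},\\
\E\bigl(V_t(b_{ij})^{q-1}\mid\Omega_{ijt}\bigr)&\le
w_2(t)^{-1/p}V(b_{ij})^{q-1}.
\end{align*}
Put $\beta_i=\|w_1^{-1/p}b_i\|_1$ and $\beta_{ij}=\|w_2^{-1/p}b_{ij}\|_1$, so
that \eqref{dual} reads
\[ \|b\|_*^q=\|b\|_1^q+\sum_i\beta_i^q+\sum_{i,j}\beta_{ij}^q. \]
We have $V(\one_{\{e\}})=w_2(e)^{-1/p}$ for $e\in\Delta$, so
$V(b_{ij})\le\beta_{ij}$. With $L=q3^{q-1}$, \eqref{telescope} now yields
\begin{equation}\label{ros}
V(b)^q\le L\Bigl(\sum_i\|b_i\|_1V(b-b_i)^{q-1}+\sum_i\beta_iV(b_i)^{q-1}
+\sum_{i,j}\beta_{ij}^q\Bigr).
\end{equation}
By Young's inequality, non-negative numbers with $v^q\le uv^{q-1}+c$ satisfy
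$v^q\le u^q+qc$. Apply \eqref{ros} first to $b_i$ in place of~$b$. The first
sum then vanishes, and we obtain
\[ V(b_i)^q\le L^q\beta_i^q+qL\sum_j\beta_{ij}^q. \]
Thus $\sum_iV(b_i)^q\le(L^q+qL)\|b\|_*^q$. Inserting this in~\eqref{ros} and
using H\"older's inequality, we find that
\[ V(b)^q\le L\|b\|_*V(b)^{q-1}+L\bigl((L^q+qL)^{1/p}+1\bigr)\|b\|_*^q. \]
A second application of Young's inequality gives~\eqref{goal}.\hfill$\Box$

\bigskip\noindent\textsl{Step 3: Reduction to disjointly supported vectors.}
We now adopt the hypotheses of Proposition~\ref{rigid}. Write
$E=E_{\theta,k}$ and $Y=(\bigoplus_nE_{\theta_n,k_n})_p$, and choose
$A\colon E\to Y$ and $B\colon Y\to E$ with $BA=I_E$, $\|A\|=1$ and
$\|B\|\le K$. The symbols $\Delta$, $N$ and $w_m$ refer to~$E$. We regard $Y$
and $Y^*$ as lattices of functions on the disjoint union $\Gamma$ of the
sets~$\Delta_{k_n}$. Put
\[ \epsilon=(3072K)^{-2}\qquad\text{and}\qquad
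\delta=\inf_n|\theta-\theta_n|\le1. \]
We may assume that $\delta>0$. We may also assume that $2^{-k/p}\le\epsilon$,
since otherwise $k$ itself is bounded in terms of $p$ and~$K$.

The next lemma is of a kind familiar from the work of Casazza and
Kalton~\cite{ck} on uniqueness of unconditional bases.

\begin{lemma}\label{disjoint}
There are maps $\phi\colon\Gamma\to\Delta$ and $x,y\colon\Gamma\to[0,\infty)$
such that
\begin{equation}\label{xy}
\|x\cdot(a\circ\phi)\|_Y\le\|a\|\quad\text{and}\quad
\|y\cdot(b\circ\phi)\|_{Y^*}\le K\|b\|_*\qquad(a,b\in\K^\Delta),
\end{equation}
and $\sum_{\gamma\in\Gamma}x(\gamma)y(\gamma)\ge\epsilon|\Delta|/2$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ and $e\in\Delta$, let
$\alpha_\gamma(e)=|(A\one_{\{e\}})(\gamma)|$ and
$\beta_\gamma(e)=|(B^*\one_{\{e\}})(\gamma)|$. Choose $\phi(\gamma)$ to be a
point where the product $\alpha_\gamma\beta_\gamma$ is largest, and let
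$x(\gamma)$ and $y(\gamma)$ be the values of $\alpha_\gamma$ and $\beta_\gamma$
at that point.

Given $a\in\K^\Delta$, average the functions $|A(\omega a)|$ over all choices
of signs $\omega\in\{-1,1\}^\Delta$. The average has norm at most $\|a\|$
in~$Y$. Its value at~$\gamma$ is at least $\|\alpha_\gamma a\|_\infty$ and, by
Khintchine's inequality, at least $\frac12\|\alpha_\gamma a\|_2$. The same
argument applies to~$B^*$. This proves~\eqref{xy}, and on taking
$a=\one_\Delta$ it also shows that
\begin{equation}\label{square}
\sum_{\gamma\in\Gamma}\|\alpha_\gamma\|_2\,\|\beta_\gamma\one_F\|_2\le
4K\|\one_F\|_*\qquad(F\subseteq\Delta).
\end{equation}
Let $F$ be a random set containing each point of~$\Delta$ independently with
probability~$\epsilon$. Since $N=4^k$ and $|\Delta|=N^2k$, \eqref{dual} gives
\[ \|\one_F\|_*\le|F|+N^{1/q}Nk2^{k/p}+N^{2/q}k2^{3k/p}
=|F|+2\cdot2^{-k/p}|\Delta|. \]
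Hence $\E\|\one_F\|_*\le3\epsilon|\Delta|$.

We claim that, for each $\gamma$, the number
$Z_\gamma=\|\alpha_\gamma\beta_\gamma\|_1$ satisfies
\begin{equation}\label{pz}
Z_\gamma\le\frac{x(\gamma)y(\gamma)}{\epsilon}+\frac{128}{\sqrt\epsilon}\,
\|\alpha_\gamma\|_2\,\E\|\beta_\gamma\one_F\|_2.
\end{equation}
We may suppose that $x(\gamma)y(\gamma)<\epsilon Z_\gamma$. The random variable
$W=\|\alpha_\gamma\beta_\gamma\one_F\|_1$ then has mean $\epsilon Z_\gamma$ and
second moment at most $2\epsilon^2Z_\gamma^2$. By the Paley--Zygmund
inequality, $W\ge\epsilon Z_\gamma/2$ with probability at least~$1/8$. By
Markov's inequality,
$\|\alpha_\gamma\one_F\|_2\le4\sqrt\epsilon\,\|\alpha_\gamma\|_2$ with
probability at least~$15/16$. So with probability at least $1/16$ both hold,
and then the Cauchy--Schwarz inequality gives
$\|\alpha_\gamma\|_2\|\beta_\gamma\one_F\|_2\ge\sqrt\epsilon\,Z_\gamma/8$. This
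proves~\eqref{pz}.

Finally, $|\Delta|=\operatorname{tr}(BA)\le\sum_\gamma Z_\gamma$. Summing
\eqref{pz} and using~\eqref{square}, we obtain
\[ |\Delta|\le\frac1\epsilon\sum_\gamma x(\gamma)y(\gamma)
+1536K\sqrt\epsilon\,|\Delta|, \]
and the last term equals $|\Delta|/2$.
\end{proof}

\medskip\noindent\textsl{Step 4: Recovering the parameter~$\theta$.}
The \emph{$l$-cells} of~$\Gamma$ are the $l$-cells of the sets~$\Delta_{k_n}$.
For $\gamma$ in the $n^{\text{th}}$ of these sets, let $s(\gamma)$ be its last
coordinate and let $\theta'(\gamma)=\theta_n$. The weights on~$\Gamma$ are then
\[ v_0=1,\qquad v_1=2^{-s},\qquad v_2=2^{-(1+\theta')s}. \]
The norms of $Y$ and $Y^*$ are given by the same formulae as those of $E$
and~$E^*$, with these cells and weights. Let $t(\gamma)$ be the last coordinate
of~$\phi(\gamma)$.

Define a measure $\tau$ on~$\Gamma$ by
$\tau(\{\gamma\})=x(\gamma)y(\gamma)/|\Delta|$. Since
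$\|\one_{\{e\}}\|\,\|\one_{\{e\}}\|_*=1$, Lemma~\ref{disjoint} gives
\begin{equation}\label{mass}
\tau\bigl(\phi^{-1}(\{e\})\bigr)\le\frac{K}{|\Delta|}\quad(e\in\Delta)
\qquad\text{and}\qquad\frac\epsilon2\le\tau(\Gamma)\le K.
\end{equation}
An \emph{$(l,m)$-block} is a set $H\cap\phi^{-1}(D)$, where $H$ is an $l$-cell
of~$\Gamma$ and $D$ is an $m$-cell of~$\Delta$. Its \emph{slices} are the $k$
sets $H\cap\phi^{-1}(D_u)$, $1\le u\le k$. For $l,m\in\{0,1,2\}$, we define
three positive functions on the support of~$\tau$:
\begin{align*}
\sigma_{lm}(\gamma)&=N^m\,\tau(\text{the $(l,m)$-block containing }\gamma),\\
\sigma'_{lm}(\gamma)&=kN^m\,\tau(\text{the slice of that block containing }
\gamma),\\
\rho_{lm}(\gamma)&=x(\gamma)^p\,v_l(\gamma)/w_m(t(\gamma)).
\end{align*}
The next lemma says that, off a set of small measure and up to constants,
$\sigma_{lm}\le\sigma'_{lm}\le\rho_{lm}$, and that for each~$m$ there is an~$l$
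for which all three are comparable. Its last part is a form of the
submodularity of entropy.

\begin{lemma}\label{integrals}
For $l,m\in\{0,1,2\}$, we have
\[ \textup{(i)}\ \int\frac{\sigma_{lm}}{\sigma'_{lm}}\,d\tau\le K,\qquad
\textup{(ii)}\ \int\Bigl(\frac{\sigma'_{lm}}{\rho_{lm}}\Bigr)^{1/p}d\tau
\le3K^2,\qquad
\textup{(iii)}\ \int\min_{0\le h\le2}\frac{\rho_{hm}}{\sigma_{hm}}\,d\tau
\le3^p. \]
Moreover, if $l\le l'\le2$ and $m\le m'\le2$, then
\[ \textup{(iv)}\ \int\frac{\sigma_{lm'}\,\sigma_{l'm}}
{\sigma_{lm}\,\sigma_{l'm'}}\,d\tau\le K. \]
\end{lemma}

\begin{proof}
(i) A slice of positive measure contributes $1/k$ times the measure of its
block. So the integral is at most $\tau(\Gamma)$.

(ii) Fix an $m$-cell $D$ of~$\Delta$ and $u\le k$, and let
$g=y\cdot(b_{D,u}\circ\phi)$. Then $\|g\|_{Y^*}\le3K$ by \eqref{test}
and~\eqref{xy}. For $\gamma\in\phi^{-1}(D_u)$ in the support of~$\tau$, we have
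\[ kN^m\tau(\{\gamma\})\,\rho_{lm}(\gamma)^{-1/p}=v_l(\gamma)^{-1/p}g(\gamma). \]
For an $l$-cell $H$ of~$\Gamma$, let $c_H=kN^m\tau(H\cap\phi^{-1}(D_u))$; this
is the value of $\sigma'_{lm}$ on that slice. By~\eqref{mass},
$\sum_Hc_H\le K$. H\"older's inequality therefore gives
\[ kN^m\int_{\phi^{-1}(D_u)}\Bigl(\frac{\sigma'_{lm}}{\rho_{lm}}\Bigr)^{1/p}
d\tau\le\sum_Hc_H^{1/p}\sum_{\gamma\in H}v_l(\gamma)^{-1/p}g(\gamma)
\le K^{1/p}\|g\|_{Y^*}\le3K^2. \]
Now sum over the $kN^m$ pairs $(D,u)$.

(iii) Fix an $m$-cell $D$ of~$\Delta$, and let $z=x\cdot(a_D\circ\phi)$. Then
$\|z\|_Y\le1$, and $\rho_{hm}=v_hz^p$ on $\phi^{-1}(D)$. We can write
$z=z_0+z_1+z_2$ so that the numbers $\mu_h(H)=\max_Hv_h|z_h|^p$, where
$0\le h\le2$ and $H$ is an $h$-cell, have sum at most~$1$. At each point,
$z\le3|z_h|$ for some~$h$. Writing $H_h(\gamma)$ for the $h$-cell
containing~$\gamma$, we therefore have
\[ \min_h\frac{\rho_{hm}(\gamma)}{\sigma_{hm}(\gamma)}\le
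3^p\sum_{h=0}^2\frac{\mu_h(H_h(\gamma))}{\sigma_{hm}(\gamma)}
\qquad\text{on }\phi^{-1}(D). \]
The integral of the right-hand side over $\phi^{-1}(D)$ is at most
$3^pN^{-m}\sum_{h,H}\mu_h(H)\le3^pN^{-m}$. Now sum over the $N^m$ cells~$D$.

(iv) Abbreviate $\tau(H\cap\phi^{-1}(D))$ to $\tau(H,D)$. Consider an
$(l',m')$-block of positive measure, given by cells $H'$ and~$D'$. Let $H$ be
the $l$-cell containing~$H'$ and $D$ the $m$-cell containing~$D'$. This block
contributes $\tau(H,D')\tau(H',D)/\tau(H,D)$ to the integral. For fixed $H$
and~$D$, these contributions add up to at most $\tau(H,D)$. So the integral is
at most~$\tau(\Gamma)$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{rigid}]
Put $Q_{lm}=\rho_{lm}/\sigma_{lm}$. Since
$\rho_{lm}\rho_{l'm'}=\rho_{lm'}\rho_{l'm}$, the integrand in~(iv) equals
$Q_{lm}Q_{l'm'}/(Q_{lm'}Q_{l'm})$. Apply Markov's inequality to the finitely
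many integrals in Lemma~\ref{integrals}. In view of~\eqref{mass}, we obtain a
constant $L\ge2$, depending only on $p$ and~$K$, and a subset $\Gamma_0$ of the
support of~$\tau$ with $\tau(\Gamma_0)\ge\epsilon/4$ on which
\begin{equation}\label{good}
\sigma_{lm}\le L\sigma'_{lm},\qquad\sigma'_{lm}\le L\rho_{lm},\qquad
\min_hQ_{hm}\le L,\qquad Q_{lm}Q_{l'm'}\le LQ_{lm'}Q_{l'm}
\end{equation}
for all $l\le l'$ and $m\le m'$. In particular, $Q_{lm}\ge L^{-2}$
on~$\Gamma_0$.

At a given point of $\Gamma_0$, choose $h_0,h_1,h_2$ with $Q_{h_m,m}\le L$, and
let $l(m)=\max_{n\le m}h_n$. If $n\le m$ is such that $l(m)=h_n$, then
$h_m\le h_n$, so the last inequality in~\eqref{good} gives
\[ Q_{h_m,n}\,Q_{l(m),m}\le L\,Q_{h_m,m}\,Q_{h_n,n}\le L^3. \]
Consequently
\begin{equation}\label{tight}
L^{-2}\le Q_{l(m),m}\le L^5\quad\text{and}\quad
\sigma'_{l(m),m}\le L^6\sigma_{l(m),m}\qquad(m=0,1,2).
\end{equation}
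There are ten non-decreasing triples in $\{0,1,2\}$. Hence there is one triple
$l(0)\le l(1)\le l(2)$, which we now fix, such that \eqref{tight} holds on a
set $\Gamma_1\subseteq\Gamma_0$ with $\tau(\Gamma_1)\ge\epsilon/40$.

For $m=1,2$, the function
$\psi_m=\log_2(\sigma_{l(m),m}/\sigma_{l(m-1),m-1})$ is constant on each
$(l(m),m)$-block. With $r=7\log_2L$, \eqref{tight} shows that
\begin{equation}\label{logs}
\Bigl|\log_2\frac{\rho_{l(m),m}}{\rho_{l(m-1),m-1}}-\psi_m\Bigr|\le r
\qquad\text{on }\Gamma_1.
\end{equation}
We claim that, for some $m\in\{1,2\}$, there is a function~$\psi$ which is
constant on each $(l(m),m)$-block and satisfies
\begin{equation}\label{pinned}
|t-\psi|\le3r/\delta\qquad\text{on }\Gamma_1.
\end{equation}
If $l(0)=l(1)$, the logarithm in~\eqref{logs} for $m=1$ equals~$t$, and we take
$m=1$ and $\psi=\psi_1$. If $l(1)=l(2)$, the logarithm for $m=2$
equals~$\theta t$, and we take $m=2$ and $\psi=\psi_2/\theta$. In the remaining
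case, $(l(0),l(1),l(2))=(0,1,2)$, and \eqref{logs} becomes
\[ |t-s-\psi_1|\le r\qquad\text{and}\qquad|\theta t-\theta's-\psi_2|\le r. \]
Eliminating $s$ and using $\theta'\le2$, we obtain
$|(\theta-\theta')t-(\psi_2-\theta'\psi_1)|\le3r$. The functions $\theta'$,
$\psi_1$ and $\psi_2$ are constant on each $(2,2)$-block, and
$|\theta-\theta'|\ge\delta$. So $m=2$ and
$\psi=(\psi_2-\theta'\psi_1)/(\theta-\theta')$ satisfy~\eqref{pinned}.

By~\eqref{pinned}, at most $6r/\delta+1\le7r/\delta$ slices of any one
$(l(m),m)$-block meet~$\Gamma_1$. By~\eqref{tight}, the measure of each such
slice is at most $L^6/k$ times that of the block. Summing over the blocks, we
conclude that
\[ \frac{\epsilon}{40}\le\tau(\Gamma_1)\le\frac{7r}{\delta}\cdot\frac{L^6}{k}
\cdot K. \]
Thus $k\delta\le280\,rL^6K/\epsilon$, and this bound depends only on $p$
and~$K$.
\end{proof}

\section{Proofs of Theorems~\ref{complexity} and~\ref{ideals}}\label{sec3}

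Proposition~\ref{rigid} detects a change in~$\theta$ on the scale~$1/k$, which
by~\eqref{close} is the finest scale possible. The next proof exploits this.

\begin{proof}[Proof of Theorem~\ref{complexity}]
For $n\in\N$ and $\xi\in\Xi$, let
\[ k_n=n2^{n+1},\qquad\theta_n(\xi)=1+2^{-n}+\frac{\xi(n)}{k_n},\qquad
Z_\xi=\Bigl(\bigoplus_{n\in\N}E_{\theta_n(\xi),k_n}\Bigr)_p. \]
There are only $n$ possibilities for the $n^{\text{th}}$ summand. By
Proposition~\ref{embed}, we can therefore choose integers $m_1<m_2<\cdots$ and,
for each of these possibilities, a factorization of its identity through
$J_p^{(m_n)}$ with factors of norms at most $1$ and~$C_p$. Their direct sums
give a bounded family of projections on~$J_p^{(\infty)}$ with ranges isomorphic
to the spaces~$Z_\xi$. The family is strongly continuous because its action on
$J_p^{(m_n)}$ depends only on~$\xi(n)$. We obtain $P_\xi$ by transferring it to
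a fixed complemented copy of $J_p^{(\infty)}$ in~$J_p$.

If $\xi-\eta$ is bounded, then $Z_\xi\cong Z_\eta$ by~\eqref{close}. For the
converse, note that $\theta_n(\xi)-1$ lies between $2^{-n}$ and
$\frac32\cdot2^{-n}$. Hence $|\theta_n(\xi)-\theta_m(\eta)|\ge2^{-n-2}$
whenever $m\ne n$, and so
\[ k_n\inf_m|\theta_n(\xi)-\theta_m(\eta)|\ge
\min\Bigl\{\frac n2,\,|\xi(n)-\eta(n)|\Bigr\}\ge\frac{|\xi(n)-\eta(n)|}{2}. \]
If $Z_\xi\cong Z_\eta$, or merely $Z_\xi\preceq Z_\eta$, then
Proposition~\ref{rigid} shows that the left-hand side is bounded in~$n$.
\end{proof}

To pass from subspaces to ideals, we use a standard fact; compare
\cite[Lemma~3.1]{bjl}.

\begin{lemma}\label{idempotent}
Let $P$ be a non-zero projection on a Banach space~$X$. If some operator
$T\in\Bop(X)$ with $\|P-T\|<1/\|P\|$ factors through~$Y$, then
$P(X)\preceq Y$.
\end{lemma}

\begin{proof}
The restriction of $PT$ to $P(X)$ is at distance less than~$1$ from the
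identity, so it is invertible. Hence the identity on $P(X)$ factors
through~$Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
Let $X$ and $Y$ be non-zero spaces isomorphic to their squares, with
$X\preceq J_p$. By Lemma~\ref{idempotent}, $\Gcl_X(J_p)\subseteq\Gcl_Y(J_p)$ if
and only if $X\preceq Y$. The criterion for inclusion between the ideals
$\Gcl_{Y_\Theta}(J_p)$ therefore follows from Theorem~\ref{main}, as does the
inclusion $\Gcl_{G_p}(J_p)\subseteq\Gcl_{Y_\Theta}(J_p)$. Equality in the
latter would give $Y_\Theta\preceq G_p\preceq Y_{\{\theta\}}$, and hence
$\Theta\subseteq\{\theta\}$, for every $\theta\in[1,2]$, which is absurd.

Since $Y_\Theta$ is reflexive, $\Gcl_{Y_\Theta}(J_p)\subseteq\Wop(J_p)$.
Suppose that equality holds. A projection of~$J_p$ onto a copy of the reflexive
space $J_p^{(\infty)}$ is weakly compact, so Lemma~\ref{idempotent} gives
$J_p^{(\infty)}\preceq Y_\Theta$. As $Y_\Theta\preceq J_p^{(\infty)}$ and
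$Y_\Theta\cong\ell_p(Y_\Theta)$, Pe{\l}czy\'nski's decomposition method shows
that $J_p^{(\infty)}\cong Y_\Theta$. This is impossible, because $Y_\Theta$ has
an unconditional basis, whereas $J_p^{(\infty)}$ does not even have local
unconditional structure \cite[Proposition~3.7]{bjl}.

Finally, for an arbitrary non-empty set $D\subseteq[1,2]$, let $\mathscr{I}_D$
be the closure of the union of the ideals $\Gop_{Y_\Theta}(J_p)$, where
$\Theta$ runs through the non-empty finite subsets of~$D$. The union is
directed, so $\mathscr{I}_D$ is a closed ideal, and it is generated by
projections. By Lemma~\ref{idempotent} and Theorem~\ref{main}, a projection
with range isomorphic to $Y_{\{\theta\}}$ belongs to $\mathscr{I}_D$ if and
only if $\theta\in D$. Thus the $2^{\mathfrak{c}}$ ideals $\mathscr{I}_D$ are
distinct. Both counts in the theorem are exact because $\Bop(J_p)$ has
cardinality~$\mathfrak{c}$.
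\end{proof}

\begin{remark}
The spaces $Y_{\{\theta\}}$ are reflexive, so their duals are $\mathfrak{c}$
pairwise non-isomorphic complemented subspaces of~$J_p^*$. Theorem~\ref{main}
also determines the number of complemented subspaces of every separable space
with a complemented copy of~$J_p$, such as the James tree space.
\end{remark}

\end{document}
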